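\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\QN}{Q_{\mathcal N}}
\newcommand{\gN}{\gamma_{\mathcal N}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Hel}{\mathrm{Hel}}

\title{\bf Sharp posterior invariance for Bayesian regression with categorical interactions and general shrinkage priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding interactions to a Bayesian linear model can change the posterior of the main effects. Kowal and Lee showed that its center and shape are preserved when the design satisfies an exact orthogonality condition and the interactions have a flat or conjugate Gaussian prior. We remove both restrictions. For every identified design and every true parameter, we determine up to universal constants the expected total variation distance between the two posteriors, in the worst case over symmetric unimodal priors on the interactions. This class contains the horseshoe and all other mixtures of centered Gaussians. The error variance is unknown, and the result is nonasymptotic with no logarithmic factors. When the variance is known and the interactions are extraneous, we find the worst expected Kullback--Leibler divergence exactly: it is half the logarithm of the generalized variance inflation factor. Both upper bounds have versions for arbitrary proper priors on the main effects. We also show that the orthogonality condition is necessary for the posterior to stay centered. In a balanced analysis of covariance with $n$ observations, $L$ groups and extraneous interactions, invariance holds uniformly over priors if and only if $L=o(n^{3/4})$.
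\end{abstract}

\section{Introduction}\label{sec-intro}
Interactions with categorical variables let regression effects differ across groups. They tend to be numerous and weak, so they are usually fit with shrinkage priors. An analyst who includes them needs to know how far this can move the inference for the main effects.

Consider a base model and an augmented model,
\begin{align*}
(\M_{01})\qquad & y=X_0\beta+X_1\alpha+\epsilon,\\
(\M_{012})\qquad & y=X_0\beta+X_1\alpha+X_2\gamma+\epsilon,\qquad A\gamma=0,
\end{align*}
with $\epsilon\sim N_n(0,\tau^{-1}I)$. Here $\alpha$ holds the main effects of interest, $\gamma$ holds the interactions, and $A$ identifies them. Let $E_{10}$ and $E_{20}$ be the residuals of $X_1$ and $X_2$ after regression on $X_0$, and let the columns of $\QN$ be an orthonormal basis for the null space of $A$. \citet[Theorem~1]{KL26} assumed
\begin{equation}\label{cond}
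E_{10}'E_{20}\QN=0,
\end{equation}
together with flat priors on $(\beta,\alpha)$, the Jeffreys prior on $\tau$, and a flat or conjugate Gaussian prior on $\gamma$. They proved that the two posteriors of $\alpha$ are then multivariate $t$ distributions with the same center and proportional scale matrices. Their supplement also allows a conjugate Gaussian prior on $\alpha$. They verified \eqref{cond} for several ANOVA models under abundance-based constraints (ABCs), which weight each group by its sample proportion.

This theorem leaves three gaps. First, \eqref{cond} is an exact identity, and it generally fails once a continuous covariate is present. Kowal and Lee remark that the norm of its left side should control the discrepancy, but they give no bound. Second, the priors they recommend are of horseshoe type and are not conjugate. Third, the two posteriors differ even under \eqref{cond}, and their distance is not quantified.

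\begin{example}\label{ex-ancova}
In the analysis of covariance (ANCOVA), $\M_{01}$ has an intercept for each of $L$ groups and a common slope $\alpha$ on a covariate $x$. Model $\M_{012}$ gives group $c$ the slope $\alpha+\gamma_c$, and ABCs impose $\sum_c\hat\pi_c\gamma_c=0$ for the group proportions $\hat\pi_c$. Condition \eqref{cond} holds only if the sample variances of $x$ agree exactly across groups. For a continuously distributed covariate this has probability zero.
\end{example}

Our main result closes these gaps (Theorem~\ref{thm-main}). It gives matching upper and lower bounds for the expected distance between the two posteriors, in the worst case over a class that contains the usual shrinkage priors. Beyond identifiability, it assumes nothing about the design or the size of the true interactions. With known variance and extraneous interactions we obtain the exact worst case, which is attained by the flat prior (Theorem~\ref{thm-exact}). We also extend the conclusions of Kowal and Lee that hold for each fixed $y$, and prove a converse (Theorem~\ref{thm-every}). Section~\ref{subsec-ancova} evaluates the bounds for Example~\ref{ex-ancova}, and Section~\ref{sec-priors} applies them to structured horseshoe priors.

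The difficulty is that a hierarchical prior adapts to the data. With $q$ interaction parameters, a bound that holds for each dataset must allow the prior to align with the noise, which costs a factor $\sqrt q$. We avoid this cost by showing that, under a suitable reference law for the data, a posterior draw of the residual is sub-Gaussian with a constant that depends on neither the dimension nor the prior (Lemma~\ref{lem-key}).

The closest work is \citet{KL26}, which builds on the least squares invariance results of \citet{K24}. For Gaussian random effects orthogonal to the covariates, \citet{KC22} showed that the posterior mean is unchanged and gave a condition under which posterior variances do not increase. The direct implications in Theorem~\ref{thm-every}(1)--(2) are of this kind. Without orthogonality, \citet{CL76} described the posterior means obtainable from Gaussian priors for a fixed dataset, and \citet{PP91} studied the corresponding credible regions. Theorem~\ref{thm-every}(3) follows that tradition.

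Our main tools are the inequalities of \citet{A55} and \citet{P73}. They yield expected likelihood ratio bounds of the type that \citet{KV06} use for misspecified models. One of our lower bounds exploits the downward bias of variance estimates under conjugate priors, which was emphasized by \citet{MRG19}.

\section{Model parameterization}\label{sec-model}

\subsection{Summaries of the design and the truth}
Write $\gamma=\QN\gN$ with $\gN\in\R^q$, and let $\beta\in\R^{p_0}$ and $\alpha\in\R^p$, where $p,q\ge1$. Any constraints on $\beta$ or $\alpha$ are absorbed into $X_0$ and $X_1$. Set
\[
\nu=n-p_0-p,\qquad d=\nu-q,\qquad m=\min(p,\nu).
\]
Throughout, $(X_0,X_1,X_2\QN)$ has full column rank and $d\ge1$. Let $\hat\alpha$ be the least squares estimate under $\M_{01}$ and let $\hat\Sigma=(E_{10}'E_{10})^{-1}$. The residual sums of squares are $S_{01}$ under $\M_{01}$ and $S$ under $\M_{012}$. We only consider data with $S>0$.

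Let $\rho_1\ge\dots\ge\rho_p$ be the canonical correlations between the column spaces of $E_{10}$ and $E_{20}\QN$, padded with zeros if $q<p$. Define
\[
\kappa_j=\frac{\rho_j}{(1-\rho_j^2)^{1/2}},\qquad \|\kappa\|^2=\sum_{j=1}^p\kappa_j^2 .
\]
Condition \eqref{cond} says that $\kappa=0$. The product $\prod_j(1+\kappa_j^2)$ is the generalized variance inflation factor of \citet{FM92} for $\alpha$ due to the interactions.

Expectations over $y$ are taken under $\M_{012}$ with true parameters $(\beta^\circ,\alpha^\circ,\gamma^\circ,\tau^\circ)$. We write $\delta^2$ for the noncentrality parameter of the $F$ test of $\gamma=0$. Thus $\delta^2$ is $\tau^\circ$ times the squared distance from $X_2\gamma^\circ$ to the column space of $(X_0,X_1)$.

\subsection{Symmetric unimodal priors}
Call a measure on $\R^q$ \emph{symmetric log-concave} if it has an even log-concave density, not necessarily integrable, with respect to Lebesgue measure on a linear subspace. The point mass at zero is included. Call a nonzero measure $\Pi$ \emph{symmetric unimodal} if it is a mixture of such measures and $\int e^{-t\|u\|^2}\Pi(du)<\infty$ for all $t>0$. For probability measures this is essentially the notion of \citet{Ka77}.

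The class $\U$ consists of two kinds of priors for the interactions, each built from a symmetric unimodal $\Pi$. Given $\tau$, an \emph{unscaled} prior takes $\gN\sim\Pi$, and a \emph{scaled} prior takes $\tau^{1/2}\gN\sim\Pi$. Thus $\U$ contains the flat prior and every probability mixture of centered Gaussians, with arbitrary and possibly singular covariances. Ridge, horseshoe, Bayesian lasso and Gaussian spike-and-slab priors are examples.

We use a flat prior for $\beta$ and, unless $\tau$ is declared known, $p(\tau)\propto\tau^{-1}$. The marginal posteriors of $\alpha$ are denoted by $P_{01}$ and $P_{012}$. We write $\TV$ for total variation distance and $\KL$ for Kullback--Leibler divergence. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide only universal constants.

\section{Theory}\label{sec-theory}

\subsection{The distance between main effect posteriors has a sharp rate}
The rate is
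\begin{equation}\label{rate}
r=\|\kappa\|+\kappa_1\delta+\kappa_1\frac{q^{3/2}}{\nu}+\sqrt m\,\frac{q+\delta^2}{\nu}.
\end{equation}

\begin{theorem}\label{thm-main}
The following hold for every design and every true parameter.
\begin{enumerate}
\item Under a flat prior on $\alpha$,
\[
\Delta:=\sup_{\U}\ \E\,\TV(P_{01},P_{012})\asymp\min(1,r).
\]
The lower bound persists if the supremum is restricted to proper, scaled mixtures of centered Gaussians.
\item Let $\alpha$ have any proper prior $\Pi_\alpha$, the same in both models and independent of $(\gamma,\tau)$. If the expectation also averages over $\alpha^\circ\sim\Pi_\alpha$, then
\[
\sup_{\U}\ \E\,\TV(P_{01},P_{012})\lesssim r+p/\nu .
\]
\end{enumerate}
\end{theorem}

By part~1, a sequence of problems has asymptotic invariance, uniformly over $\U$, if and only if $r\to0$. In part~2, the extra term $p/\nu$ is at most $r$ whenever $p\le\min(q^2,\nu)$.

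Each term in \eqref{rate} has its own source. The first is noise that passes from the interactions to the main effects, and the second is signal that does the same. The last comes from the change in the posterior of $\tau$, and it is the only term left under \eqref{cond}. The third term can matter once $q$ exceeds $\nu^{2/3}$. A diffuse prior on one block of interactions makes the error variance look too small. The noise in a second block then looks like signal, and a shared shrinkage parameter passes this false signal to a direction that is correlated with the main effects.

When the error variance is known and the interactions are extraneous, we can find the worst case exactly.

\begin{theorem}\label{thm-exact}
Suppose $\tau=\tau^\circ$ is known and $\gamma^\circ=0$. Let the prior on $\alpha$ be flat, or proper as in Theorem~\ref{thm-main}(2) with $\alpha^\circ\sim\Pi_\alpha$. Then every prior in $\U$ satisfies
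\[
\E\,\KL(P_{01}\,\|\,P_{012})\le\frac12\sum_{j=1}^p\log(1+\kappa_j^2).
\]
Equality holds when $\alpha$ and $\gN$ both have flat priors.
\end{theorem}

In this setting, no shrinkage prior disturbs the main effects more than the absence of shrinkage does. The bound involves neither $n$ nor $q$ except through $\kappa$. Symmetry of the prior would not suffice: if $\kappa_1>0$, a prior on two distant points $\pm\gN$ can move $P_{012}$ arbitrarily far from $P_{01}$.

\subsection{Invariance without assumptions on the outcome}
The next theorem, like that of Kowal and Lee, needs no model for $y$. Write $t_j(\mu,\Sigma)$ for the multivariate $t$ distribution with $j$ degrees of freedom, center $\mu$ and scale matrix $\Sigma$. Under a flat prior on $\alpha$, $P_{01}=t_\nu(\hat\alpha,\nu^{-1}S_{01}\hat\Sigma)$.

\begin{theorem}\label{thm-every}
The following hold under a flat prior on $\alpha$.
\begin{enumerate}
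\item Under \eqref{cond}, $P_{012}$ is a mixture over $\tau$ of $N(\hat\alpha,\tau^{-1}\hat\Sigma)$, for any prior on $\gamma$ given $\tau$ that yields a proper posterior. Conversely, fix any prior in $\U$ that is not supported on a proper subspace of $\R^q$. If $P_{012}$ is symmetric about $\hat\alpha$ for every $y$, then \eqref{cond} holds.
\item Assume \eqref{cond} and let $K$ be a convex set containing $\hat\alpha$. Every scaled prior in $\U$ gives $P_{012}(K)\ge P_{01}(K)$. Every unscaled prior in $\U$ gives $K$ at least its probability under $t_d(\hat\alpha,d^{-1}S_{01}\hat\Sigma)$.
\item Let $d>2$ and $f^2=(S_{01}-S)/S$. For every design and every prior in $\U$,
\[
\TV(P_{01},P_{012})\le\Big(\frac{\|\kappa\|^2+\nu\kappa_1^2f^2}{2\pi}\Big)^{1/2}+\Big(\frac m\pi\Big)^{1/2}\Big(f^2+\frac q{d-2}\Big).
\]
\end{enumerate}
\end{theorem}

Part~2 shows that under \eqref{cond}, scaled priors never widen a central credible interval. For unscaled priors, the stated bound is attained by the flat prior when $S=S_{01}$. Part~3 can be computed from least squares output before a prior is chosen. When $\delta=0$ and $q\ll\nu$, it contains a term of order $\kappa_1\sqrt q$, which Theorem~\ref{thm-main} reduces to $\kappa_1(1+q^{3/2}/\nu)$.

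\subsection{Evaluating the bounds for ANCOVA}\label{subsec-ancova}
We return to Example~\ref{ex-ancova}. Let $\hat\sigma_c^2>0$ be the sample variance of $x$ in group $c$, with divisor $n\hat\pi_c$.

\begin{corollary}\label{cor-fixed}
Under ABCs, $1+\kappa_1^2=(\sum_c\hat\pi_c\hat\sigma_c^2)(\sum_c\hat\pi_c\hat\sigma_c^{-2})$. Hence, in the setting of Theorem~\ref{thm-exact},
\[
\E\,\KL(P_{01}\,\|\,P_{012})\le\frac12\log\frac{(1+R)^2}{4R},\qquad R=\frac{\max_c\hat\sigma_c^2}{\min_c\hat\sigma_c^2}.
\]
\end{corollary}

If the variances differ by at most a factor of two, the expected divergence is below $0.06$, whatever the prior, the sample size and the number of groups. The next case has equal population variances, so that \eqref{cond} fails only through sampling error.

\begin{corollary}\label{cor-random}
Suppose there are $L\ge2$ groups of common size $n/L\ge6$, and the $x_i$ are independent Gaussians with group-specific means and a common variance. Use ABCs, and let $\gamma^\circ$, which may depend on $x$, have a given noncentrality $\delta^2$. Averaging over $x$,
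\[
\E_x\Delta\asymp\min\Big\{1,\ (1+\delta)\sqrt{L/n}+L^2/n^{3/2}\Big\}.
\]
\end{corollary}

Uniform invariance therefore holds if and only if $L=o(n^{3/4})$ and $L\delta^2=o(n)$. It fails for interactions of fixed nonzero size, where $\delta^2$ grows like $n$.

\section{Structured shrinkage priors}\label{sec-priors}
\citet[Section~4]{KL26} propose grouped and local horseshoe priors. Given the scale parameters, each is a centered Gaussian $N(0,\Lambda)$ conditioned on $A\gamma=0$, so that $\gN\sim N\{0,(\QN'\Lambda^{-1}\QN)^{-1}\}$. The scales are independent of $\tau$. These are therefore unscaled priors in $\U$.

In their default specification the intercept is flat, and the other main effects have a proper prior that shares no scale parameters with the interactions. Take $X_0$ to be the intercept column and let $\alpha$ collect all other free main effects. Theorem~\ref{thm-main}(2) then applies to this specification exactly as it is implemented, jointly for those main effects. Their optional heredity prior shares scales between $\alpha$ and $\gamma$ and is not covered.

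\section{Conclusion}
Approximate posterior invariance needs neither orthogonality nor conjugacy. Uniformly over symmetric unimodal priors, it is governed by the rate \eqref{rate}, and each term of that rate is necessary. The parameterization enters only through $\kappa$, which can be computed before the outcome is observed.

Some questions remain. Our lower bounds use scaled priors constructed for the purpose, and a particular prior such as the grouped horseshoe may do better. We have not found the exact constant in Theorem~\ref{thm-exact} for $\delta>0$. We also do not know whether the term $p/\nu$ in Theorem~\ref{thm-main}(2) is needed when $p>q^2$.

\appendix
\section{Proofs}

\subsection{A canonical form}
Put $W=E_{20}\QN$, $U=E_{10}\hat\Sigma^{1/2}$, $W_\perp=(I-UU')W$, $G=(W_\perp'W_\perp)^{1/2}$ and $V=W_\perp G^{-1}$. The matrix $(U,V)$ has orthonormal columns. Define
\[
a=\hat\Sigma^{-1/2}(\alpha-\hat\alpha),\qquad\theta=G\gN,\qquad z=V'y,\qquad T=U'WG^{-1}.
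\]
Then $W\gN=(UT+V)\theta$. The squared canonical correlations are thus the eigenvalues of $T(I+T'T)^{-1}T'$, so the eigenvalues of $TT'$ are the $\kappa_j^2$. Since $U'y=\hat\Sigma^{-1/2}\hat\alpha$, the sum of squares after projecting out $X_0$ is
\[
\|a+T\theta\|^2+\|z-\theta\|^2+S,
\]
and $S_{01}=S+\|z\|^2$.

The class $\U$ is preserved by invertible linear maps, so we regard the prior as a measure $\Pi_\tau$ for $\theta$ given $\tau$. Under a flat prior on $\alpha$, the posterior is
\begin{equation}\label{post}
\begin{split}
[a\mid\tau,\theta,y]&\sim N_p(-T\theta,\tau^{-1}I),\\
p(d\tau,d\theta\mid y)&\propto w(\tau)\,e^{-\tau\|z-\theta\|^2/2}\,\Pi_\tau(d\theta)\,d\tau,\qquad w(\tau)=\tau^{\nu/2-1}e^{-\tau S/2}.
\end{split}
\end{equation}
Model $\M_{01}$ is the case of a point mass at $\theta=0$.

By rescaling $y$, we take $\tau^\circ=1$. The statistics
\[
\hat\Sigma^{-1/2}\hat\alpha\sim N_p(\hat\Sigma^{-1/2}\alpha^\circ+T\theta^\circ,I),\qquad z\sim N_q(\theta^\circ,I),\qquad S\sim\chi^2_d
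\]
are then independent, and $\|\theta^\circ\|=\delta$.

We use three standard facts, which follow from Stirling's inequality and the usual digamma and trigamma bounds. For $j\ge1$, the density of $\log\chi_j^2$ is at most $\sqrt{j/(4\pi)}$, its variance is at most $6/j$, and $|\E\log(\chi_j^2/j)|\le2/j$. Distinct chi-square variables in one formula are independent.

\subsection{Posterior inequalities for symmetric unimodal priors}
The Pr\'ekopa--Leindler inequality states that $\int f_0\ge(\int f_1\int f_2)^{1/2}$ for nonnegative measurable functions with $f_0\{(x+x')/2\}\ge\{f_1(x)f_2(x')\}^{1/2}$ for all $x,x'$. It implies that marginals of log-concave functions are log-concave \citep{P73}. In particular, for a prior in $\U$,
\[
M_\tau(z)=\int e^{-\tau\|z-\theta\|^2/2}\,\Pi_\tau(d\theta)
\]
is a mixture of even log-concave functions of $z$. It is therefore nonincreasing along rays, and $0<M_\tau(z)\le M_\tau(0)<\infty$. We also need a form of the inequality of \citet{A55}.

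\begin{lemma}\label{lem-and}
Let $f$ be a mixture of even log-concave functions, and let $h$ be even and log-concave. Then $\int f(x+b)h(x)\,dx\le\int f(x)h(x)\,dx$ for every $b$.
\end{lemma}
\begin{proof}[Proof (Lemma~\ref{lem-and})]
By Tonelli's theorem we may take $f$ log-concave. The left side, $I(b)$, is even in $b$, and Pr\'ekopa--Leindler gives $I(0)\ge\{I(b)I(-b)\}^{1/2}$.
\end{proof}

Write $Y\preceq Y'$ if the density of $Y'$ divided by that of $Y$ is nondecreasing. This implies that $Y'$ is stochastically larger. Let $\tau_-=\chi_d^2/S_{01}$, $\tau_{01}=\chi_\nu^2/S_{01}$ and $\tau_+=\chi_\nu^2/S$. The law of $\tau_{01}$ is the posterior of $\tau$ under $\M_{01}$.

\begin{lemma}\label{lem-tau}
For every prior in $\U$, the posterior \eqref{post} is proper and $\tau_-\preceq\tau\preceq\tau_+$. In particular, $\E(\tau\mid y)\le\nu/S$. For scaled priors, also $\tau_{01}\preceq\tau$.
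\end{lemma}
\begin{proof}[Proof (Lemma~\ref{lem-tau})]
The posterior density of $\tau$ is proportional to $w(\tau)M_\tau(z)$. The factor $M_\tau(z)$ is nonincreasing in $\tau$. This is immediate for unscaled priors, and it follows from $M_\tau(z)=M_1(\sqrt\tau z)$ for scaled ones.

For a scaled prior, symmetry gives
\[
e^{\tau\|z\|^2/2}M_\tau(z)=\int\cosh(\sqrt\tau z'u)\,e^{-\|u\|^2/2}\,\Pi_1(du),
\]
which is nondecreasing in $\tau$. For an unscaled prior with even log-concave density $g$ on a subspace $D$ of dimension $j$, the substitution $u=\sqrt\tau\theta$ gives
\[
\tau^{q/2}e^{\tau\|z\|^2/2}M_\tau(z)=\tau^{(q-j)/2}\int_D\cosh(\sqrt\tau z'u)\,e^{-\|u\|^2/2}g(u/\sqrt\tau)\,du .
\]
This is nondecreasing in $\tau$, and remains so after mixing. The orderings follow. For propriety, these monotonicity statements show that $M_\tau(z)$ is bounded for $\tau\ge1$ and is $O(\tau^{-q/2})$ for $\tau\le1$, while $\nu>q$.
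\end{proof}

The next lemma separates the change in location from the change in scale.

\begin{lemma}\label{lem-split}
If $d>2$ and the prior on $\alpha$ is flat, every prior in $\U$ satisfies
\[
\TV(P_{01},P_{012})\le\frac{\E(\sqrt\tau\|T\theta\|\mid y)}{\sqrt{2\pi}}+\Big(\frac m\pi\Big)^{1/2}\Big(\frac{\|z\|^2}S+\frac q{d-2}\Big).
\]
\end{lemma}
\begin{proof}[Proof (Lemma~\ref{lem-split})]
Fix $y$, and let $\eta\sim N_p(0,I)$ be independent of everything else. The distance between $N(-T\theta,\tau^{-1}I)$ and $N(0,\tau^{-1}I)$ is at most $\sqrt\tau\|T\theta\|/\sqrt{2\pi}$. By convexity, the first term therefore bounds the distance between $a$ and $\eta/\sqrt\tau$. It suffices to show that $\eta/\sqrt\tau$ is within half the second term of $\eta/\sqrt{\tau_+}$, because the same bound applies to $\M_{01}$.

Let $\ell$ be the density of $\tau$ relative to the law of $\tau_+$, which is nonincreasing. The density ratio of $\eta/\sqrt\tau$ to $\eta/\sqrt{\tau_+}$ at a point $x$ is $\E\,\ell\{\chi^2_{\nu+p}/(S+\|x\|^2)\}$. This is nondecreasing in $\|x\|$, so the total variation distance is attained on a centered ball. Since $\tau_-\preceq\tau$, it is at most
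\[
\sup_t\big\{\Pr(\|\eta\|^2/\tau_+\le t)-\Pr(\|\eta\|^2/\tau_-\le t)\big\}.
\]
Couple $\tau_+=(\chi_d^2+\chi_q^2)/S$ and $\tau_-=\chi_d^2/S_{01}$ through the same $\chi_d^2$. Then
\[
J=\log(\tau_+/\tau_-)=\log(1+\|z\|^2/S)+\log(1+\chi_q^2/\chi_d^2)
\]
is nonnegative and independent of $Y=\log(\|\eta\|^2/\tau_+)$. The density of $Y$ is at most $\sqrt{m/(4\pi)}$. Hence the supremum equals $\sup_t\Pr(t-J<Y\le t)\le\sqrt{m/(4\pi)}\,\E J$, and $\E J\le\|z\|^2/S+q/(d-2)$.
\end{proof}

We now come to the key step. The reference variance $S/\nu$ below is chosen to match the bound on $\E(\tau\mid y)$ in Lemma~\ref{lem-tau}.

\begin{lemma}\label{lem-key}
Fix $S>0$ and a prior in $\U$. Draw $z\sim N_q\{0,(S/\nu)I\}$, and then draw $(\tau,\theta)$ from \eqref{post}. Then $\xi=\sqrt\tau(z-\theta)$ satisfies
\[
\E\,e^{b'\xi}\le e^{\|b\|^2/2}\qquad\text{for all }b\in\R^q .
\]
\end{lemma}
\begin{proof}[Proof (Lemma~\ref{lem-key})]
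Let $F(z)=\int w(\tau)M_\tau(z)\,d\tau$ be the normalizing constant in \eqref{post}. It is even, and $0<F(z)\le F(0)<\infty$. For every $b$,
\[
\frac{F(z\pm b)}{F(z)}=\E\big[\exp\{\mp\tau b'(z-\theta)-\tau\|b\|^2/2\}\mid z\big].
\]
The Cauchy--Schwarz inequality, Jensen's inequality and Lemma~\ref{lem-tau} give
\[
\frac{F(z+b)F(z-b)}{F(z)^2}\ge\big\{\E(e^{-\tau\|b\|^2/2}\mid z)\big\}^2\ge e^{-\nu\|b\|^2/S}.
\]
Thus $\log F(z)+\nu\|z\|^2/(2S)$ is midpoint convex. It is locally bounded above, hence convex. If $\varphi$ denotes the density of $z$, it follows that $h=\varphi/F$ is even and log-concave.

The joint law of $(z,\tau,\theta)$ is $h(z)w(\tau)e^{-\|\xi\|^2/2}\,\Pi_\tau(d\theta)\,d\tau\,dz$. Completing the square and applying Lemma~\ref{lem-and} for each $\tau$,
\[
\E\,e^{b'\xi-\|b\|^2/2}=\int w(\tau)\int M_\tau(z-b/\sqrt\tau)\,h(z)\,dz\,d\tau\le\int F(z)h(z)\,dz=1.\qedhere
\]
\end{proof}

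\subsection{Upper bounds with unknown variance}
Since $\TV\le1$, we may assume $r\le1/10$ in this subsection. Then $q\le\nu/10$, so $\nu\ge10$ and $d-4\ge\nu/2$. In particular, $\omega:=\E(\nu/S)=\nu/(d-2)\le2$.

\begin{proof}[Proof (Theorem~\ref{thm-main}(1), upper bound)]
The second term in Lemma~\ref{lem-split} has expectation $\sqrt{m/\pi}\,(2q+\delta^2)/(d-2)\lesssim r$. For the first term, assume $\kappa_1>0$ and write $\sqrt\tau T\theta=\sqrt\tau Tz-T\xi$. Let $\mathbb P$ be the law of $(S,z,\tau,\theta)$ when the data come from the true model and $(\tau,\theta)$ comes from the posterior. Lemma~\ref{lem-tau} and the independence of $z$ and $S$ give
\begin{equation}\label{Tz}
\E_{\mathbb P}\,\tau\|Tz\|^2\le\omega\,\E\|Tz\|^2\le2(\|\kappa\|^2+\kappa_1^2\delta^2).
\end{equation}

Let $\mathbb Q$ be the law under which $S\sim\chi_d^2$ and the other variables are drawn as in Lemma~\ref{lem-key}. The two laws differ only in the distribution of $z$ given $S$. Using $\E\log(S/\nu)\le-q/\nu$,
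\begin{align*}
\KL(\mathbb P\,\|\,\mathbb Q)&=\tfrac12\E\big\{\nu(q+\delta^2)/S-q+q\log(S/\nu)\big\}\\
&\le\tfrac12\big\{\omega\delta^2+q(\omega-1-q/\nu)\big\}
=\frac\omega2\Big\{\delta^2+\frac{2q}\nu+\frac{q^2(q+2)}{\nu^2}\Big\}\le1+\delta^2+\frac{q^3}{\nu^2}.
\end{align*}
Take $\lambda=1/(2\kappa_1^2)$ and an independent $g\sim N_p(0,I)$. By Lemma~\ref{lem-key},
\[
\E_{\mathbb Q}\,e^{\lambda\|T\xi\|^2/2}=\E_g\E_{\mathbb Q}\,e^{\sqrt\lambda g'T\xi}\le\E_g\,e^{\lambda\|T'g\|^2/2}=\prod_j(1-\lambda\kappa_j^2)^{-1/2}\le e^{\lambda\|\kappa\|^2}.
\]
The Donsker--Varadhan inequality $\E_{\mathbb P}Z\le\KL(\mathbb P\,\|\,\mathbb Q)+\log\E_{\mathbb Q}e^Z$ now yields
\begin{equation}\label{Txi}
\E_{\mathbb P}\|T\xi\|^2\le2\|\kappa\|^2+4\kappa_1^2(1+\delta^2+q^3/\nu^2).
\end{equation}
Together, \eqref{Tz} and \eqref{Txi} give $\E_{\mathbb P}\sqrt\tau\|T\theta\|\lesssim r$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm-main}(2))]
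We may also assume $p\le\nu$. Condition on $(z,S)$. Let $g_1$ and $g_2$ be the posterior densities of $a$ under $\M_{01}$ and $\M_{012}$ with a flat prior on $\alpha$. By \eqref{post}, they depend on the data only through $(z,S)$. Let $g_0$ be the density of $N_p(-T\theta^\circ,I)$.

Write $x=\hat\Sigma^{-1/2}\alpha$ and $v=\hat\Sigma^{-1/2}\hat\alpha$, and regard $\Pi_\alpha$ as a law for $x$. Define the probability measures
\begin{equation}\label{joint}
J_i(dx,dv)=\Pi_\alpha(dx)\,g_i(x-v)\,dv,\qquad i=0,1,2.
\end{equation}
The true law of $v$ is its marginal under $J_0$. The two posteriors under $\Pi_\alpha$ are $J_1(\cdot\mid v)$ and $J_2(\cdot\mid v)$. Let $\Psi(v)\in[0,1]$ be their total variation distance. Compare $J_1$ and $J_2$ with the measure that has the $v$-marginal of $J_1$ and the conditionals of $J_2$. The triangle inequality gives
\[
\E_{J_1}\Psi\le2\,\TV(J_1,J_2)=2\,\TV(g_1,g_2).
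\]
Let $\Hel^2(g_0,g_1)=\int(\sqrt{g_0}-\sqrt{g_1})^2$. Since $g_0\le2g_1+2(\sqrt{g_0}-\sqrt{g_1})^2$,
\[
\E_{J_0}\Psi\le4\,\TV(g_1,g_2)+2\,\Hel^2(g_0,g_1).
\]
The first term has expectation $\lesssim r$ by the upper bound just proved.

For the second term, the explicit Gaussian affinities give
\[
\Hel^2\{N(\mu,I),N(0,I)\}\le\|\mu\|^2/4,\qquad\Hel^2\{N(0,I),N(0,t^{-1}I)\}\le(p/8)\log^2t .
\]
The density $g_1$ is a mixture of $N(0,\tau_{01}^{-1}I)$. By convexity of $\Hel^2$ and the triangle inequality for $\Hel$, we get $\E\,\Hel^2(g_0,g_1)\le\kappa_1^2\delta^2/2+(p/4)\,\E\log^2\tau_{01}$. Now
\[
\log\tau_{01}=\log(\chi_\nu^2/\nu)-\log(S/d)+\log(\nu/d)-\log(1+\|z\|^2/S),
\]
and $\E(\|z\|^4/S^2)\le3(q+\delta^2)^2/\{(d-2)(d-4)\}$. Hence $\E\log^2\tau_{01}\lesssim1/\nu+(q+\delta^2)^2/\nu^2$, and $\E\,\Hel^2(g_0,g_1)\lesssim r^2+p/\nu$.
\end{proof}

\subsection{Lower bounds with unknown variance}
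There is a universal $\varepsilon_0>0$ with $\Pr(\chi_j^2\le j)\ge\varepsilon_0$ and $\Pr(j\le\chi_j^2\le2j)\ge\varepsilon_0$ for all $j\ge1$, because both probabilities are positive and tend to $1/2$. Also, any Gaussian vector $Z$ has $\E\|Z\|^4\le3(\E\|Z\|^2)^2$. The Paley--Zygmund inequality then gives
\begin{equation}\label{pz}
\Pr(\|Z\|^2\ge\E\|Z\|^2/2)\ge1/12 .
\end{equation}

\begin{proof}[Proof (Theorem~\ref{thm-main}(1), lower bound)]
Rotate coordinates so that $T$ is rectangular diagonal with entries $\kappa_j$, and let $e_1$ be the first coordinate vector of $\R^q$. All priors below are scaled, and we specify them through $u=\sqrt\tau\theta$.

\emph{Step 1: the terms $\|\kappa\|$ and $\kappa_1\delta$.}
Let $u$ have Lebesgue measure on a subspace $D$ with orthogonal projector $H_D$. By \eqref{post},
\begin{equation}\label{subspace}
[a\mid y]\sim t_\nu\big\{\mu,\ \nu^{-1}(S_{01}-\|H_Dz\|^2)(I+TH_DT')\big\},\qquad\mu=-TH_Dz .
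\end{equation}
Under $\M_{01}$, $[a\mid y]\sim t_\nu(0,s^2I)$ with $s^2=S_{01}/\nu$. Comparing the probabilities of the half-space $\{a:\mu'a\ge\|\mu\|^2\}$,
\[
\TV(P_{01},P_{012})\ge\Pr\{0\le t_\nu(0,1)\le\|\mu\|/s\}\gtrsim\min(1,\|\mu\|/s).
\]
By Markov's inequality, $s^2\le24(1+\delta^2/\nu)$ outside an event of probability $1/24$.

For $D=\R^q$, \eqref{pz} gives $\|\mu\|^2\ge\|\kappa\|^2/2$ with probability at least $1/12$. If $\delta>0$, choose the sign of $\pm e_1$ that has nonnegative inner product with $\theta^\circ$, and let the unit vector $v$ bisect the angle between them. Then $\|Tv\|\ge\kappa_1/\sqrt2$ and $v'\theta^\circ\ge\delta/\sqrt2$. For $D=\mathrm{span}(v)$ we get $\|\mu\|\ge\kappa_1\delta/2$ with probability at least $1/2$. Therefore
\begin{equation}\label{low1}
\Delta\gtrsim\min\Big\{1,\ \frac{\|\kappa\|+\kappa_1\delta}{(1+\delta^2/\nu)^{1/2}}\Big\}.
\end{equation}

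\emph{Step 2: the term $\sqrt m(q+\delta^2)/\nu$.}
Let $x=\min\{1,(q+\delta^2)/\nu\}$. We claim that
\begin{equation}\label{low2}
\Delta\gtrsim\min(1,\sqrt m\,x).
\end{equation}
Suppose first that $\|\kappa\|^2>px/12$. If $\delta^2\le\nu$, then \eqref{low1} gives the claim, since $\|\kappa\|\gtrsim\sqrt m\,x$. If $\delta^2>\nu$, then $\kappa_1^2>1/12$ and $\delta^2/(1+\delta^2/\nu)\ge1/2$, so \eqref{low1} gives $\Delta\gtrsim1$.

Now suppose that $\|\kappa\|^2\le px/12$, and take $D=\R^q$. The last $j=\lceil p/2\rceil$ indices satisfy $\kappa_i^2\le2\|\kappa\|^2/p\le x/6$. Let $\tilde a$ and $\tilde\mu$ be these coordinates of $a$ and $\mu$, and let $Y=\log(\chi_j^2/\chi_\nu^2)$. By \eqref{subspace} and Lemma~\ref{lem-and}, respectively,
\[
P_{012}(\|\tilde a-\tilde\mu\|^2\le t)\ge\Pr(Se^{x/6}e^Y\le t),\qquad
P_{01}(\|\tilde a-\tilde\mu\|^2\le t)\le\Pr(S_{01}e^Y\le t),
\]
where the data are held fixed. With probability at least $\varepsilon_0/12$, we have $S\le d$ and $\|z\|^2\ge(q+\delta^2)/2$. In that case $\log(S_{01}/S)\ge\log(1+x/2)\ge x/3$, so
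\[
\TV(P_{01},P_{012})\ge\sup_t\Pr(t<Y\le t+x/6).
\]
The variance of $Y$ is at most $18/m$. By Chebyshev's inequality, an interval of length $4\sqrt{18/m}$ carries at least $3/4$ of its mass. Covering this interval by intervals of length $x/6$ proves \eqref{low2}.

\emph{Step 3: the term $\kappa_1q^{3/2}/\nu$.}
Put $\zeta=q^{3/2}/\nu$. If $\delta^2>\nu$, then \eqref{low2} completes the proof. If $\delta^2\le\nu$ and $\zeta\le10(1+\delta)$, then \eqref{low1} and \eqref{low2} do. It remains to show $\Delta\gtrsim\min(1,\kappa_1\zeta)$ when $\zeta>10(1+\delta)$. In this case $q\ge\zeta^2\ge100(1+\delta^2)$.

Let $k=\lfloor q/2\rfloor-1\ge q/3$. Split $\R^q$ into orthogonal subspaces $B$, $C$ and $D$, where $\dim B=\dim D=k$ and $C$, of dimension two or three, contains $e_1$ and $\theta^\circ$. Set $\varepsilon=k/(2\nu)\le1/4$ and $\lambda=4/(k\varepsilon)$. Define the prior by
\[
u=t(e_1+\sqrt\lambda\,g)+u_D,
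\]
where $t$ and $u_D$ have Lebesgue measure on $\R$ and $D$, and $g$ is standard Gaussian on $B$. Given $g$, this is a multiple of Lebesgue measure on a subspace. Also $\|u\|^2\ge t^2+\|u_D\|^2$, so the prior belongs to $\U$.

Write $z_B$ and $z_C$ for the projections of $z$. After integrating out $g$ and $u_D$, the posterior density of $(\tau,t)$ is proportional to
\begin{equation}\label{taut}
\tau^{\nu/2-1}(1+\lambda t^2)^{-k/2}\exp\Big\{-\frac{\tau(S+\|z_C\|^2)}2-\frac{\tau\|z_B\|^2}{2(1+\lambda t^2)}+\sqrt\tau z_1t-\frac{t^2}2\Big\}.
\end{equation}
Let $S_1=S+\|z_B\|^2+\|z_C\|^2$. Symmetrizing \eqref{taut} in $t$ and dividing by $\tau^{\nu/2-1}e^{-\tau S_1/2}$ leaves a nondecreasing function of $\tau$. Hence $\chi_\nu^2/S_1\preceq\tau$, and $\tau\ge\nu/S_1$ has posterior probability at least $\varepsilon_0$.

Consider the event
\[
\mathcal E=\big\{S\le\nu-2k,\quad k\le\|z_B\|^2\le2k,\quad\|z_C\|^2\le k/2,\quad|z_1|\ge1/2\big\}.
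\]
We have $d\le\nu-2k$, $\Pr(|z_1|\ge1/2)\ge0.6$, and $\Pr(\|z_C\|^2>k/2)\le2(3+\delta^2)/k\le0.2$. Since $S$, $z_B$ and $z_C$ are independent, $\Pr(\mathcal E)\ge0.4\,\varepsilon_0^2$. On $\mathcal E$ we have $S_1\le\nu-3k/2+\|z_B\|^2\le2\nu$. Every $\tau\ge\nu/S_1$ therefore satisfies
\[
\sqrt\tau|z_1|\ge\frac13,\qquad b:=\frac{\tau\|z_B\|^2}k\ge\frac\nu{\nu-k/2}\ge1+\varepsilon .
\]
Given such a $\tau$, the posterior density of $|t|$ is proportional to $\cosh(\sqrt\tau z_1t)\,e^{\psi(t^2)}$, where
\[
\psi(v)=-\frac v2-\frac k2\Big\{\log(1+\lambda v)+\frac b{1+\lambda v}\Big\}.
\]
For $0\le\lambda v\le\varepsilon/2$,
\[
\psi'(v)=-\frac12+\frac{k\lambda}2\,\frac{b-1-\lambda v}{(1+\lambda v)^2}\ge-\frac12+\frac{k\lambda\varepsilon}8=0 .
\]
The density of $|t|$ is thus nondecreasing on $[0,t_0]$, where $t_0^2=\varepsilon/(2\lambda)=k^3/(32\nu^2)$. Consequently $|t|\ge t_0/2$ with conditional probability at least $1/2$. Note that $t_0\ge\zeta/30\ge1/3$.

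Given $(\tau,\theta)$, we have $\sqrt\tau a_1\sim N(-\kappa_1t,1)$. Let $\Phi$ be the standard Gaussian distribution function. Averaging over the sign of $t$ in \eqref{taut},
\[
P_{012}(z_1a_1<0)-\tfrac12=\E\big[\{\Phi(\kappa_1|t|)-\tfrac12\}\tanh(\sqrt\tau|z_1t|)\mid y\big].
\]
The integrand is nonnegative. On $\mathcal E$, it is $\gtrsim\min(1,\kappa_1\zeta)$ with posterior probability at least $\varepsilon_0/2$. Since $P_{01}(z_1a_1<0)=1/2$, we obtain $\Delta\gtrsim\min(1,\kappa_1\zeta)$.

\emph{Step 4: proper priors.}
Replace each Lebesgue measure above by the measure with density $e^{-\|\cdot\|^2/(2N)}$. After normalization, the priors become proper, scaled mixtures of centered Gaussians. As $N\to\infty$, the posteriors converge in total variation for each $y$, by monotone convergence. Bounded convergence then gives the same lower bounds for the supremum over these priors.
\end{proof}

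\subsection{The exact constant with known variance}
\begin{proof}[Proof (Theorem~\ref{thm-exact})]
Take $\tau=1$, and first let the prior on $\alpha$ be flat. With $a^\circ=\hat\Sigma^{-1/2}(\alpha^\circ-\hat\alpha)$, the vector $Z=(a^\circ,z)$ is standard Gaussian in $\R^{p+q}$. The posterior density $g_1$ of $a$ under $\M_{01}$ is standard Gaussian. Under $\M_{012}$ it is
\[
g_2(a\mid z)=\frac{f(a,z)}{\int f(a+b,z)\,db},\qquad f(a,z)=\int e^{-(\|a+T\theta\|^2+\|z-\theta\|^2)/2}\,\Pi_1(d\theta).
\]
Since $a^\circ$ has density $g_1$ and is independent of $z$, the expected divergence equals $\E\log\{g_1(a^\circ)/g_2(a^\circ\mid z)\}$.

Let $D=\{(-T\theta,\theta):\theta\in\R^q\}$, and split $x\in\R^{p+q}$ orthogonally as $x_D+x_\perp$. Then $f(x)=e^{-\|x_\perp\|^2/2}f_D(x_D)$, where $f_D$ is the Gaussian convolution of a symmetric unimodal measure on $D$. Thus $f_D$ is a mixture of even log-concave functions. Let $\varphi_D$ be the standard Gaussian density on $D$. The ratio $f_D/\varphi_D$ is the Laplace transform of a symmetric measure, so $h=\varphi_D/f_D$ is even and log-concave. Lemma~\ref{lem-and} gives
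\begin{equation}\label{lr}
\E\,\frac{f_D(Z_D+v)}{f_D(Z_D)}=\int_Df_D(x+v)h(x)\,dx\le1\qquad\text{for all }v\in D .
\end{equation}

Let $g_*$ denote $g_2$ for the flat prior on $\theta$. For that prior $f_D$ is constant, so $g_*(a^\circ\mid z)$ depends only on $Z_\perp$. Apply \eqref{lr} with $v=(b,0)_D$ and integrate over $b$. Because $Z_D$ and $Z_\perp$ are independent,
\[
\E\Big\{\frac1{g_2(a^\circ\mid z)}\,\Big|\,Z_\perp\Big\}\le\int\frac{e^{-\|Z_\perp+(b,0)_\perp\|^2/2}}{e^{-\|Z_\perp\|^2/2}}\,db=\frac1{g_*(a^\circ\mid z)} .
\]
Hence $\E(g_*/g_2)\le1$ at $(a^\circ,z)$, and Jensen's inequality gives $\E\log(g_*/g_2)\le0$. The expected divergence is therefore at most $\E\log(g_1/g_*)$, its value under the flat prior. Now $g_*(\cdot\mid z)$ is the density of $N(-Tz,I+TT')$, and $a^\circ+Tz\sim N(0,I+TT')$. Both quadratic forms in $\log(g_1/g_*)$ have mean $p$, so
\[
\E\log(g_1/g_*)=\tfrac12\log\det(I+TT')=\tfrac12\sum_j\log(1+\kappa_j^2).
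\]

For a proper $\Pi_\alpha$, condition on $z$ and form $J_1$ and $J_2$ as in \eqref{joint}. Here $J_1$ is the true joint law. The chain rule for relative entropy gives
\[
\E_{J_1}\KL\{J_1(\cdot\mid v)\,\|\,J_2(\cdot\mid v)\}\le\KL(J_1\,\|\,J_2)=\KL(g_1\,\|\,g_2).
\]
Averaging over $z$ completes the proof.
\end{proof}

\subsection{Results for a fixed outcome}
\begin{proof}[Proof (Theorem~\ref{thm-every})]
Under \eqref{cond} we have $T=0$. The first assertion of part~1 then follows from \eqref{post}, which holds for any prior with a proper posterior. For the converse, suppose $T\ne0$. Choose a unit vector $b$ with $T'b\ne0$, and data with $z=T'b$. Given $(\tau,\theta)$, we have $\sqrt\tau\,b'a\sim N(-\sqrt\tau z'\theta,1)$. Pairing $\theta$ with $-\theta$,
\[
P_{012}(b'a<0)-\tfrac12=\E\big[\{\Phi(\sqrt\tau|z'\theta|)-\tfrac12\}\tanh(\tau|z'\theta|)\mid y\big].
\]
This is positive because the prior is not supported on the hyperplane $z'\theta=0$. So $P_{012}$ is not symmetric about $\hat\alpha$.

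For part~2, the probability of $K$ under $N(\hat\alpha,\tau^{-1}\hat\Sigma)$ is nondecreasing in $\tau$. Apply Lemma~\ref{lem-tau}, noting that mixing over $\tau_{01}$ and $\tau_-$ gives the two stated $t$ distributions.

For part~3, condition on $\tau$ and on a log-concave component of the prior. Write $u=\sqrt\tau\theta$ and $x=\sqrt\tau z$, and let $M(x)$ be the integral of $e^{-\|x-u\|^2/2}$ against that component. Since $M$ is log-concave,
\[
\mathrm{Cov}(u\mid x)=I+\nabla^2\log M(x)
\]
has eigenvalues in $[0,1]$. This matrix is the Jacobian of $x\mapsto\E(u\mid x)$, a map that vanishes at zero. Hence $\|\E(u\mid x)\|\le\|x\|$, and $\E(\|Tu\|^2\mid x)\le\|\kappa\|^2+\kappa_1^2\|x\|^2$. Averaging over the component and over $\tau$, Lemma~\ref{lem-tau} gives
\[
\E(\tau\|T\theta\|^2\mid y)\le\|\kappa\|^2+\kappa_1^2\,\nu\|z\|^2/S .
\]
Insert this into Lemma~\ref{lem-split}, using $f^2=\|z\|^2/S$.
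\end{proof}

\subsection{Corollaries for ANCOVA}
\begin{proof}[Proof (Corollary~\ref{cor-fixed})]
Here $p=1$, and by the canonical form $1+\kappa_1^2$ is the ratio of the least squares variances of $\alpha$ in the two models. Let $v_c=n\hat\pi_c\hat\sigma_c^2$ and $\tau=1$. Under $\M_{01}$ the variance is $1/\sum_cv_c$. Under $\M_{012}$, $\alpha$ is the $\hat\pi$-weighted average of the group slopes, whose estimates are independent with variances $1/v_c$. Its variance is therefore $\sum_c\hat\pi_c^2/v_c$, which proves the identity. The Kantorovich inequality bounds the product by $(1+R)^2/(4R)$. Now apply Theorem~\ref{thm-exact}.
\end{proof}

\begin{proof}[Proof (Corollary~\ref{cor-random})]
We have $p=1$, $q=L-1$ and $\nu=n-L-1\asymp n$. Let $j=n/L-1\ge5$ and $F_{cc'}=\hat\sigma_c^2/\hat\sigma_{c'}^2\sim F_{j,j}$. By Corollary~\ref{cor-fixed},
\[
\kappa_1^2=L^{-2}\sum_{c<c'}(F_{cc'}+F_{cc'}^{-1}-2).
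\]
Each summand has mean $4/(j-2)$ and second moment $48/\{(j-2)(j-4)\}$. Thus $\E\kappa_1^2\asymp L/n$, and Minkowski's inequality gives $\E\kappa_1^4\le9(\E\kappa_1^2)^2$. It follows that $\E\kappa_1\lesssim\sqrt{L/n}$ and, by Paley--Zygmund, that $\kappa_1\gtrsim\sqrt{L/n}$ with probability at least $1/36$. Theorem~\ref{thm-main} now gives
\[
\E_x\Delta\asymp\min\big\{1,\ \sqrt{L/n}\,(1+\delta+L^{3/2}/n)+(L+\delta^2)/n\big\}.
\]
The last term is at most $\{(1+\delta)\sqrt{L/n}\}^2$, so it can be dropped.
\end{proof}

\end{document}
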